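\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\ul}{\underline}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of geometric optics for Rayleigh wavetrains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
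Wheeler and Williams proved that weakly nonlinear Rayleigh wavetrains in an elastic half-space of dimension $d\ge2$ exist for a time independent of the wavelength, and that their two-scale expansion is valid to all orders. We give a short, self-contained proof, with error bounds for all derivatives. After applying $1+\eps\partial_t$ to the equations, we obtain the exact solution on the whole time interval from one Picard iteration and the ordinary energy identity. The profiles are constructed in all dimensions at once from Green's formula. The amplitude equation is solved by writing it as a symmetric hyperbolic system composed with an orthogonal projector.
\end{abstract}

\maketitle
\tableofcontents

\part{General introduction and main result}

Weakly nonlinear Rayleigh waves have been studied by formal two-scale expansions since the work of Lardner \cite{L}. The equation for the leading amplitude is analyzed in \cite{H,BC,CW}, among other places. Coulombel and Williams \cite{CW} showed that in dimension two the leading term approximates a true solution. Wheeler and Williams \cite{WW} then justified the expansion of wavetrains to all orders and in all dimensions. Our purpose is to give a simpler proof of their theorem.

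Let a Saint Venant--Kirchhoff material with Lam\'e constants $\mu>0$, $\lambda+\mu>0$ fill the half-space $\R^d_+=\{x=(x',x_d):x_d>0\}$. As a function of the displacement gradient $p$, its stress is
\[
A(p)=(I+p)\bigl(\lambda(\tr E)I+2\mu E\bigr),\qquad E=\tfrac12(p+p^T+p^Tp).
\]
This cubic polynomial is the gradient of $W(p)=\frac\lambda2(\tr E)^2+\mu|E|^2$. Call a function \emph{causal} if it vanishes for $t\le0$, and put $\Omega_T=(-\infty,T]\times\overline{\R^d_+}$. The traction problem asks for a causal displacement $u$ with
\begin{equation}\label{traction}
P(u):=\partial_t^2u-\dv A(\nabla u)=0,\qquad B(u):=-A(\nabla u)e_d\big|_{x_d=0}=g.
\end{equation}
The boundary force is a wavetrain,
\begin{equation}\label{data}
g=\eps^2G\Bigl(t,x',\frac{\beta\cdot(t,x')}\eps\Bigr),\qquad G\in H^\infty(\R\times\R^{d-1}\times\T)\text{ causal},
\end{equation}
and $\beta=(\tau,\eta)\in\R\times\R^{d-1}$ is a \emph{Rayleigh frequency}. This means that $\beta$ lies in the elliptic region $\tau^2<\mu|\eta|^2$ and that the Lopatinski condition fails there: the homogeneous problem linearized at $u=0$ has a solution $e^{i\beta\cdot(t,x')}r(x_d)$ with $r\ne0$ decaying at infinity.

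We use the profile spaces of \cite{M,WW}. Their elements are real, causal, and defined for $t\le T$. The space $\ul S$ consists of the $H^\infty$ functions of $(t,x)$, and $S^b$ of the $H^\infty$ functions of $(t,x',\theta)$, $\theta\in\T$. The space $S^*$ consists of the functions $U^*(t,x',\theta,Y)$, $Y\ge0$, such that $e^{\kappa Y}U^*\in H^\infty$ for some $\kappa>0$. Given profiles $U_k=\ul U_k+U_k^*\in S:=\ul S\oplus S^*$, set
\begin{equation}\label{ansatz}
u_N^\eps=\sum_{k=2}^N\eps^kU_k\Big|_{\theta=\beta\cdot(t,x')/\eps,\ Y=x_d/\eps}.
\end{equation}

\begin{mainthm}
Let $d\ge2$. There are $T>0$, $\eps_0>0$ and profiles $U_k\in S$, $k\ge2$, with the following property. For $0<\eps\le\eps_0$, the problem \eqref{traction}, \eqref{data} has a unique causal solution $u^\eps\in H^\infty(\Omega_T)$, and for every $N\ge2$ and every multi-index $\alpha$,
\begin{equation}\label{mainest}
\sup_{t\le T}\bigl\|(\eps\partial_{t,x})^\alpha(u^\eps-u^\eps_N)(t)\bigr\|_{L^2\cap L^\infty(\R^d_+)}\le C_{N,\alpha}\,\eps^{N+1}.
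\end{equation}
\end{mainthm}

The $L^\infty$ bound with $\alpha=0$ gives \cite[Theorem 0.1]{WW}, and the $L^2$ bounds give its more precise form \cite[Theorem 12.6]{WW}.\footnote{Numbers refer to the arXiv version of \cite{WW}.} The profiles are the same as in that paper (Remark \ref{same}). Uniqueness holds among all causal $u\in H^2(\Omega_T)$ with $\nabla u\in W^{1,\infty}$. The mean of $G$ in $\theta$ need not vanish.

\subsection*{Organization of the paper}
The overall plan is that of \cite{WW}, and goes back to Gu\`es \cite{G} and, for surface waves, to Marcou \cite{M}. One constructs an accurate approximate solution and then finds an exact solution near it. Both halves are simplified here.

Part \ref{p2} produces the exact solution. In \cite{WW} this is done by estimating three coupled systems and continuing a local solution in time. That argument relies on the existence theorem and elliptic estimates of Shibata and Nakamura \cite{SN}, and on a sharpened form of a pseudodifferential estimate of Shibata \cite{Sh}. We need none of these. We keep every commutator in divergence form and integrate it by parts in time, as is classically done with surface forces \cite[Chapter III]{DL}. From \cite{SN} we take the idea of differentiating in time to make the boundary condition quasilinear. We use $1+\eps\partial_t$ instead of $\partial_t$, because its inverse is uniformly bounded. A single iteration then converges on all of $[0,T]$.

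Part \ref{p3} constructs the profiles and proves the Main Theorem. As in \cite{WW}, slow profiles are Taylor expanded inside the boundary layer. The solvability conditions come from Green's formula, as they do for the leading term in \cite{BC} and \cite[Chapter 2]{CW}. No diagonalization or Lopatinski matrix is needed, and one inductive step covers all orders and dimensions.

Part \ref{p4} solves the amplitude equation. The tame estimates in \cite{H,WW} depend on bounds for the kernel of a bilinear Fourier multiplier. We take the gradient of the profile as the unknown, and the kernel never appears. The equation then has the projected symmetric form familiar from geometric optics without boundary \cite{JMR}.

Apart from textbook facts on ordinary differential equations and Sobolev spaces, the only result quoted is the Moser inequality \eqref{moser}. Constants $C$, $C_k$, etc.\ never depend on $\eps\in(0,1]$.

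\part{From approximate to exact solutions}\label{p2}

\section{Introduction}

In this part $u$ may have any number of components, and $A$ is only required to satisfy the following assumption. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\R^d_+)$, and $D=(\partial_t,\nabla)$.

\begin{ass}\label{assA}
The map $A$ is smooth, $A(0)=0$, and $A'(p)$ is symmetric for every $p$. For some $\delta>0$, the operator $a_0=A'(0)$ satisfies $(a_0\nabla u,\nabla u)\ge2\delta\|\nabla u\|^2$ for all $u\in H^1(\R^d_+)$.
\end{ass}

We say that a family $h^\eps$ of functions on $\Omega_T$, or on its boundary $x_d=0$, is $\cO(\eps^M)$ if
\[
\sup_{t\le T}\|(\eps\partial)^\alpha h^\eps(t)\|_{L^2}\le C_\alpha\eps^M\quad\text{for every space-time multi-index }\alpha .
\]

\begin{thm}\label{stab}
Let Assumption \ref{assA} hold, and let $T>0$ and $M>\frac d2+2$. Let $u_a^\eps$ and $g^\eps$ be causal $H^\infty$ functions such that
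\[
\|(\eps\partial)^\alpha\nabla u_a^\eps\|_{L^\infty(\Omega_T)}\le C_\alpha\eps\ \text{ for all }\alpha,\qquad P(u_a^\eps)=\cO(\eps^M),\qquad B(u_a^\eps)-g^\eps=\cO(\eps^M).
\]
Then there is $\eps_0>0$ such that, for $\eps\le\eps_0$, problem \eqref{traction} has a causal solution $u^\eps\in H^\infty(\Omega_T)$, and both $u^\eps-u_a^\eps$ and $D(u^\eps-u^\eps_a)$ are $\cO(\eps^{M-1})$. It is the only causal solution in $H^2(\Omega_T)$ with gradient in $W^{1,\infty}$.
\end{thm}

We look for $u=u_a+\eps^2v(t/\eps,x/\eps)$, with $v$ defined on $\Omega_{T/\eps}$. Put $p_a(t,x)=\eps^{-1}(\nabla u_a)(\eps t,\eps x)$ and
\begin{align*}
\cN(t,x,q)&=\eps^{-2}\bigl(A(\eps p_a+\eps q)-A(\eps p_a)-\eps a_0q\bigr)\\
&=\int_0^1\!\!\int_0^1A''\bigl(\eps s'(p_a+sq)\bigr)[p_a+sq,q]\,ds\,ds'.
\end{align*}
For $|q|\le1$, the function $\cN$ and all its derivatives are bounded uniformly in $\eps$. Moreover $\cN(t,x,0)=0$ and $\cN_q$ is symmetric. We move the boundary residual into the stress by setting
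\[
\Phi=\eps^{-1}e^{-x_d}\bigl(g-B(u_a)\bigr)(\eps t,\eps x')\otimes e_d,\qquad \phi=-P(u_a)(\eps t,\eps x)-\dv\Phi .
\]
Then \eqref{traction} is equivalent to
\begin{equation}\label{error}
\partial_t^2v-\dv\Sigma=\phi,\qquad\Sigma e_d\big|_{x_d=0}=0,\qquad\text{where }\Sigma=a_0\nabla v+\eps\cN(t,x,\nabla v)+\Phi.
\end{equation}
By a change of variables,
\begin{equation}\label{rho}
\rho_k:=\|\Phi\|_{H^{k+2}(\Omega_{T/\eps})}+\|\phi\|_{H^{k+1}(\Omega_{T/\eps})}\le C_k\eps^{M-1-d/2}.
\end{equation}

Now let $w=(1+\partial_t)v$ and $q=\nabla v$. Applying $1+\partial_t$ to \eqref{error} gives
\begin{equation}\label{lin}
\partial_t^2w-\dv(a\nabla w+F)=f,\qquad(a\nabla w+F)e_d\big|_{x_d=0}=0,
\end{equation}
where, with $R(t,x,q)=\cN+\cN_t-\cN_q\,q$,
\begin{equation}\label{coef}
a=a_0+\eps\cN_q(t,x,q),\qquad F=\eps R(t,x,q)+(1+\partial_t)\Phi,\qquad f=(1+\partial_t)\phi .
\end{equation}
Note that $R(t,x,0)=0$. We shall see that solving \eqref{lin} for $\nabla w$ costs one time derivative of $a$ and $F$. Passing from $\nabla w$ to $q=(1+\partial_t)^{-1}\nabla w$ gains exactly that derivative, so the problem can be solved by iteration.

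\section{Norms and product estimates}

For causal $h$ set
\[
\|h\|_{k,t}=\|h\|_{H^k(\Omega_t)},\qquad\tn h_{k,t}=\|h\|_{k,t}+\|\partial_th\|_{k,t},\qquad\|h\|_{*,t}=\|h\|_{W^{1,\infty}(\Omega_t)}.
\]
Fix an integer $m>\frac{d+1}2+1$. Integration of $\partial_t\|h\|^2$ and Sobolev's inequality give
\begin{equation}\label{sob}
\|h(t)\|\le\tn h_{0,t},\qquad\|h\|_{*,t}\le C_*\|h\|_{m,t}.
\end{equation}
The sets $\Omega_t$ are translates of one another, so no constant in this section depends on $t$. On causal functions the inverse of $1+\partial_t$ is $Jh(t)=\int_0^\infty e^{-s}h(t-s)\,ds$. Since $J$ is an average of delays and $\partial_tJh=h-Jh$,
\begin{equation}\label{J}
\|Jh\|_{*,t}\le\|h\|_{*,t},\qquad\tn{Jh}_{k,t}\le3\|h\|_{k,t}.
\end{equation}

We use the Gagliardo--Nirenberg--Moser inequality \cite[Chapter 13, \S3]{T}:
\begin{equation}\label{moser}
\|\partial^{\alpha_1}h_1\cdots\partial^{\alpha_l}h_l\|_{L^2}\le C\sum_i\|h_i\|_{H^k}\prod_{j\ne i}\|h_j\|_{L^\infty}\qquad\text{if }|\alpha_1|+\dots+|\alpha_l|\le k.
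\end{equation}
It holds on Euclidean space, hence on $\Omega_t$ by extension and on $\R^{d-1}\times\T$ by a cutoff in $\theta$.

\begin{lem}\label{comm}
Let $H(t,x,q)$ be bounded with all its derivatives for $|q|\le1$. Let $q,h\in H^\infty(\Omega_t)$ be causal, with $\|q\|_{*,t}\le1$. Then, for $|\alpha|\le k$,
\begin{align}
\tn{H(\cdot,q)-H(\cdot,0)}_{k,t}&\le C_k\tn q_{k,t},\label{c1}\\
\tn{\,[\partial^\alpha,H(\cdot,q)]h\,}_{0,t}&\le C_k\bigl(\|h\|_{k,t}+\tn q_{k,t}\|h\|_{*,t}\bigr).\label{c2}
\end{align}
\end{lem}

\begin{proof}
Let $b=H(\cdot,q)-H(\cdot,0)$. Both $b$ and $\partial_tb$ are smooth functions of $(t,x,q,\partial_tq)$ that vanish when $q=\partial_tq=0$. The chain rule and \eqref{moser} therefore give \eqref{c1}. Also $\|b\|_{*,t}\le C$.

The operator $[\partial^\alpha,H(\cdot,0)]$ has order at most $k-1$, and its coefficients and their derivatives are bounded. So it contributes at most $C\|h\|_{k,t}$ to \eqref{c2}. Next, $[\partial^\alpha,b]h$ is a sum of terms $\partial^\gamma(Db)\,\partial^{\gamma'}h$ with $|\gamma|+|\gamma'|\le k-1$. Apply \eqref{moser} to the pair $(b,h)$ at order $k$. For the time derivative of such a term, apply it to $(\partial_tb,h)$ at order $k$ and to $(Db,\partial_th)$ at order $k-1$. Each time the bound is $C(\|b\|_{*,t}\|h\|_{k,t}+\tn b_{k,t}\|h\|_{*,t})$.
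\end{proof}

\section{The linear problem}

\begin{prop}\label{linear}
Let $a(t,x)$ be symmetric and bounded with all its derivatives on $\Omega_{T'}$, with $|a-a_0|\le\delta$ and $|\partial_ta|\le C_0\eps$. Let $F,f\in H^\infty(\Omega_{T'})$ be causal. Then \eqref{lin} has a unique causal solution $w\in H^\infty(\Omega_{T'})$. With $F_\alpha=\partial^\alpha F+[\partial^\alpha,a]\nabla w$, it satisfies
\begin{equation}\label{linest}
\frac d{dt}\|Dw\|_{k,t}^2\le C\eps\|Dw\|_{k,t}^2+\frac C\eps\Bigl(\|f\|_{k,t}^2+\sum_{|\alpha|\le k}\tn{F_\alpha}_{0,t}^2\Bigr)
\end{equation}
for $t\le T'$ and $k\ge0$, where $C$ depends only on $k$, $a_0$, $\delta$ and $C_0$.
\end{prop}

\begin{proof}
The left side of \eqref{linest} equals $\sum_{|\alpha|\le k}\|\partial^\alpha Dw(t)\|^2$. We first bound these terms for a given solution $w\in H^\infty$.

\textbf{1. Tangential derivatives.} Multiplying \eqref{lin} by $\partial_tw$ and integrating in $x$ gives
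\begin{equation}\label{energy}
\frac d{dt}\Bigl[\tfrac12\|\partial_tw\|^2+\tfrac12(a\nabla w,\nabla w)+(F,\nabla w)\Bigr]=\tfrac12(\partial_ta\,\nabla w,\nabla w)+(\partial_tF,\nabla w)+(f,\partial_tw).
\end{equation}
The bracket is at least $c\|Dw\|^2-C\|F\|^2$, with $c>0$. The right side is at most $C\eps\|Dw\|^2+\eps^{-1}(\|\partial_tF\|^2+\|f\|^2)$. Integrating in time and using \eqref{sob} for $\|F(t)\|$, we get \eqref{linest} for $k=0$, and hence uniqueness. If $\partial^\alpha$ is tangential, that is, contains no $\partial_d$, then $\partial^\alpha w$ solves \eqref{lin} with data $F_\alpha$, $\partial^\alpha f$. So $\|D\partial^\alpha w(t)\|^2$ is bounded by the right side of \eqref{linest} for all tangential $\partial^\alpha$ with $|\alpha|\le k$.

\textbf{2. Normal derivatives.} It remains to bound $\partial_d^2\partial^\gamma w$ for $|\gamma|\le k-1$. Define $a_{dd}\zeta=(a(\zeta\otimes e_d))e_d$. Apply Assumption \ref{assA} to $u=\zeta\chi(sx')\psi(x_d)$ and let $s\to0$. This shows $(a_0)_{dd}\ge2\delta$, so $a_{dd}\ge\delta$. Applying $\partial^\gamma$ to the interior equation gives
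\[
\sum_{i=1}^d\bigl(a\nabla\partial_i\partial^\gamma w+F_{\gamma+e_i}\bigr)e_i=\partial_t^2\partial^\gamma w-\partial^\gamma f .
\]
This expresses $a_{dd}\partial_d^2\partial^\gamma w$ in terms of the $F_{\gamma+e_i}$, $\partial^\gamma f$, and derivatives of $w$ of the same order with fewer factors $\partial_d$. Induction on the number of these factors, together with \eqref{sob}, proves \eqref{linest}.

\textbf{3. Existence.} We use Galerkin's method. Let $\psi_1,\psi_2,\dots$ span a dense subspace of $H^1(0,\infty)$. Let $V_n$ be the space of sums $\sum_{i\le n}\chi_i(x')\psi_i(x_d)$ with $\hat\chi_i\in L^2$ supported in $|\xi'|\le n$. The $L^2$ and $H^1$ norms are equivalent on $V_n$. Hence
\[
(\partial_t^2w_n,z)+(a\nabla w_n+F,\nabla z)=(f,z)\qquad\text{for all }z\in V_n
\]
is a linear ordinary differential equation in $V_n$, and has a smooth causal solution. Since $\partial_{x'}$ preserves $V_n$, step 1 applies to $w_n$. For tangential $\partial^\alpha$, the functions $F_\alpha$ and $\partial_tF_\alpha$ involve only tangential derivatives of $\nabla w_n$ of order at most $|\alpha|$. Gronwall's lemma thus bounds each tangential derivative of $w_n$ in $H^1(\Omega_{T'})$, uniformly in $n$. A weak limit $w$ is a weak solution of \eqref{lin} with the same bounds. Solving the interior equation for $\partial_d^2w$ shows inductively that $w\in H^\infty$. The weak formulation then gives the boundary condition.
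\end{proof}

\section{Uniform estimates for the iterates}

\begin{proof}[Proof of Theorem \ref{stab}]
\textbf{1. The scheme.} Start from $w^0=0$. Suppose that $w^n\in H^\infty(\Omega_{T/\eps})$ is causal and
\begin{equation}\label{lip}
\|\nabla w^n\|_{*,T/\eps}\le1 .
\end{equation}
Take $q=q^n:=J\nabla w^n$ in \eqref{coef}. By \eqref{J} we have $\|q^n\|_{*,T/\eps}\le1$, so $|a-a_0|+|\partial_ta|\le C_0\eps$ with $C_0$ independent of $n$. If $C_0\eps\le\delta$, Proposition \ref{linear} gives a solution $w^{n+1}$ of \eqref{lin}. For this solution
\[
F_\alpha=\partial^\alpha(1+\partial_t)\Phi+\eps\,\partial^\alpha R(\cdot,q^n)+\eps\,[\partial^\alpha,\cN_q(\cdot,q^n)]\nabla w^{n+1}.
\]
Fix $k$ and put $y_n(t)=\|Dw^n\|_{k,t}^2$. Then \eqref{linest}, Lemma \ref{comm} and \eqref{J} yield
\begin{equation}\label{y1}
y_{n+1}'\le C_k\Bigl(\eps y_{n+1}+\eps y_n+\eps y_n\|\nabla w^{n+1}\|_{*,t}^2+\eps^{-1}\rho_k^2\Bigr).
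\end{equation}

\textbf{2. Bounds.} Suppose that
\begin{equation}\label{y2}
y_n\|\nabla w^{n+1}\|_{*,t}^2\le y_n+y_{n+1}\qquad\text{for }t\le T/\eps.
\end{equation}
Then $y_{n+1}'\le2C_k(\eps y_{n+1}+\eps y_n+\eps^{-1}\rho_k^2)$. This becomes an equality when both $y_n$ and $y_{n+1}$ are replaced by $\bar y=\frac12\eps^{-2}\rho_k^2(e^{4C_k\eps t}-1)$. So on $[0,T/\eps]$ the bound $y_n\le\bar y$ implies $y_{n+1}\le\bar y$.

First take $k=m$. By \eqref{rho} and $M>\frac d2+2$ we have $\rho_m/\eps\to0$. Choose $\eps_0\le\delta/C_0$ so that $C_*^2\,\bar y(T/\eps)\le1$ for $\eps\le\eps_0$. If $y_n\le\bar y$, then \eqref{sob} gives \eqref{lip}. It also gives \eqref{y2}, whose left side is at most $C_*^2y_ny_{n+1}\le y_{n+1}$. By induction, all the iterates exist and satisfy \eqref{lip}.

Since \eqref{lip} holds for every $n$, the inequality \eqref{y2} holds for every $k$. Therefore, with the same $\eps_0$,
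\begin{equation}\label{bound}
\|Dw^n\|_{k,T/\eps}\le e^{2C_kT}\rho_k/\eps\qquad\text{for all }n\text{ and }k.
\end{equation}

\textbf{3. Convergence.} For $n\ge1$, the difference $w^{n+1}-w^n$ solves \eqref{lin} with $a=a_0+\eps\cN_q(\cdot,q^n)$, $f=0$ and
\[
F=\eps\bigl(\cN_q(\cdot,q^n)-\cN_q(\cdot,q^{n-1})\bigr)\nabla w^n+\eps\bigl(R(\cdot,q^n)-R(\cdot,q^{n-1})\bigr).
\]
By \eqref{lip}, $\tn F_{0,t}\le C\eps\tn{q^n-q^{n-1}}_{0,t}$. Put $z_n(t)=\|D(w^{n+1}-w^n)\|_{0,t}^2$. Then \eqref{linest} and \eqref{J} give $z_n'\le C\eps(z_n+z_{n-1})$. Hence $z_n(t)\le C'\eps\int_0^tz_{n-1}$ for $t\le T/\eps$, and $z_n\le z_0(T/\eps)(C'T)^n/n!$. By \eqref{bound} and interpolation, $w^n$ converges in every $H^k(\Omega_{T/\eps})$ to some $w$.

Let $v=Jw$. Then $w$ solves \eqref{lin}, \eqref{coef} with $q=\nabla v$. Since $1+\partial_t$ is injective on causal functions, $v$ solves \eqref{error}. By \eqref{sob}, \eqref{J}, \eqref{bound} and \eqref{rho},
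\[
\|\partial^\alpha Dv(t)\|\le C_\alpha\eps^{M-2-d/2}.
\]
In the original variables this says $D(u-u_a)=\cO(\eps^{M-1})$. Integration in time gives the same bound for $u-u_a$.

\textbf{4. Uniqueness.} Decrease $\eps_0$ so that $|A'(\nabla u)-a_0|\le\delta/2$. Let $u+z$ be another solution in the stated class, and let $t_0\ge0$ be the last time up to which $z$ vanishes. Then $z$ solves \eqref{lin} with $F=f=0$ and $a=\int_0^1A'(\nabla u+s\nabla z)\,ds$, which is symmetric and Lipschitz. If $t_0<T$, then $|a-a_0|\le\delta$ for a short time after $t_0$. The identity \eqref{energy} is valid for $z\in H^2$, so Gronwall's lemma gives $z=0$ during that time. This is a contradiction, and so $t_0=T$.
\end{proof}

\begin{rem}
The threshold for $M$ and the power $\eps^{M-1}$ are those of \cite[Theorem 4.6]{WW}. That result is stated for $u_a$ of finite smoothness. We treat only smooth $u_a$, the case that occurs in the elasticity theorems. The bound \eqref{bound} of order $k\ge m$ uses only $k+2$ derivatives of $p_a$ and $\Phi$, and $k+1$ derivatives of $\phi$.
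\end{rem}

\part{Approximate solutions of the traction problem}\label{p3}

\section{Introduction}

We return to the Saint Venant--Kirchhoff stress. Write
\[
A(p)=a_0p+Q(p,p)+\text{cubic terms},\qquad a_0p=\lambda(\tr p)I+\mu(p+p^T),\qquad Q=\tfrac12A''(0).
\]
Since $A=W'$, the linear maps $A'(p)$ and $Q(p,\cdot)$ are symmetric. By Plancherel's theorem in $x'$, Assumption \ref{assA} then follows from the next lemma, a classical form of Korn's inequality.

\begin{lem}\label{korn}
There is $\delta>0$ such that $\int_0^\infty a_0p:\bar p\ge2\delta\int_0^\infty|p|^2$ for every matrix $p=(iy\otimes\xi',\,y')$ with $\xi'\in\R^{d-1}\setminus0$ and $y\in H^1((0,\infty);\C^d)$.
\end{lem}

\begin{proof}
After a rotation and a dilation, $\xi'=e_1$. With $\tilde y=(y_2,\dots,y_{d-1})$ we have
\[
a_0p:\bar p=(\lambda+\mu)|iy_1+y_d'|^2+\mu|iy_1-y_d'|^2+\mu|y_1'+iy_d|^2+\mu|\tilde y|^2+\mu|\tilde y'|^2 .
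\]
So the integral controls the $L^2$ norms of $y_1$, $y_d'$, $y_1'+iy_d$, $\tilde y$ and $\tilde y'$. For $z=y_1-iy_d$,
\[
z'-z=(y_1'+iy_d)-iy_d'-y_1,\qquad\int_0^\infty|z'-z|^2=|z(0)|^2+\int_0^\infty\bigl(|z'|^2+|z|^2\bigr).
\]
Hence it also controls $z$, and therefore $y_d$ and $y_1'$.
\end{proof}

On profiles in $S^*$, the substitution in \eqref{ansatz} turns $\partial_t$ into $\partial_t+\eps^{-1}\tau\partial_\theta$ and $\nabla$ into
\[
\nabla_\eps=\eps^{-1}\nabla_f+\nabla_s,\qquad\nabla_f=(\eta\partial_\theta,\partial_Y),\quad\nabla_s=(\nabla_{x'},0).
\]
The corresponding divergences are $\dv_\eps$, $\dv_f$ and $\dv_s$. The leading interior and boundary operators are
\[
L_fV=\tau^2\partial_\theta^2V-\dv_f(a_0\nabla_fV),\qquad B_fV=-(a_0\nabla_fV)e_d\big|_{Y=0}.
\]
Normalize the Rayleigh mode by $\int_0^\infty|r|^2=1$, and for $n>0$ put
\[
\Psi_n=e^{in\theta}r(nY),\qquad\Psi_{-n}=\overline{\Psi_n}.
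\]
By scaling and conjugation, $L_f\Psi_n=0$ and $B_f\Psi_n=0$ for all $n\ne0$. So $L_f$ and $B_f$ annihilate the space
\[
\cK=\Bigl\{\sum_{n\ne0}\varphi_n(t,x')\Psi_n\ :\ \sum_{n\neq0}\varphi_ne^{in\theta}\in S^b\Bigr\}\subset S^*.
\]

\section{Solvability conditions}

In this part $(\cdot,\cdot)$ is the Hermitian product of $L^2(\T\times\R_+,\frac{d\theta}{2\pi}dY)$, linear in its first argument, and $\langle\cdot,\cdot\rangle$ is the corresponding product on $Y=0$. For functions decaying in $Y$,
\begin{equation}\label{parts}
(\dv_fH,\Psi)+\langle He_d,\Psi\rangle=-(H,\nabla_f\Psi).
\end{equation}
This gives Green's formula
\begin{equation}\label{green}
(L_fV,\Psi)+\langle B_fV,\Psi\rangle=(a_0\nabla_fV,\nabla_f\Psi)-\tau^2(\partial_\theta V,\partial_\theta\Psi).
\end{equation}
The right side is Hermitian in $(V,\Psi)$, so both sides vanish when $\Psi=\Psi_n$. Taking $V=\Psi=\Psi_1$ and using Lemma \ref{korn}, we see that $\tau\ne0$.

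\begin{lem}\label{fred}
Let $h\in S^*$ and $b\in S^b$ have Fourier coefficients $h_n$ and $b_n$ in $\theta$. The problem $L_fV=h$, $B_fV=b$ has a solution $V\in S^*$ provided that
\begin{equation}\label{solv}
\int_0^\infty h_0\,dY+b_0=0\qquad\text{and}\qquad(h,\Psi_n)+\langle b,\Psi_n\rangle=0\quad\text{for all }n\ne0.
\end{equation}
\end{lem}

\begin{proof}
\textbf{1. Decaying solutions.} Let $L_1$, $B_1$ be the operators $L_f$, $B_f$ with $\partial_\theta$ replaced by $i$. With $\xi=(\eta,\xi_d)$, the symbol of $L_1$ is $(\mu\,\xi\cdot\xi-\tau^2)I+(\lambda+\mu)\xi\otimes\xi$. Its determinant is
\[
(\mu\,\xi\cdot\xi-\tau^2)^{d-1}\bigl((\lambda+2\mu)\xi\cdot\xi-\tau^2\bigr).
\]
This has no real root $\xi_d$, and it has $d$ roots in the upper half-plane. So the decaying solutions of $L_1y=0$ form a space $\mathcal D$ of dimension $d$. Moreover $L_1$ has a fundamental solution $\Gamma$ on $\R$ with $|\Gamma|+|\Gamma'|\le Ce^{-2\kappa_0|Y|}$. We take $\kappa_0>0$ small enough that the elements of $\mathcal D$ also decay at this rate.

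The shear waves $\zeta e^{i\xi_dY}$, with $\mu\,\xi\cdot\xi=\tau^2$, $\operatorname{Im}\xi_d>0$ and $\xi\cdot\zeta=0$, form a hyperplane in $\mathcal D$. The operator $B_1$ sends such a wave to $-i\mu(\xi_d\zeta+\zeta_d\xi)$. If this vector vanishes, its last component gives $\zeta_d=0$, and then $\zeta=0$. Hence $\dim B_1\mathcal D\ge d-1$. On the other hand $B_1\mathcal D\perp r(0)$ by \eqref{green}.

We claim that $r(0)\ne0$. Otherwise $B_1r=0$ would give $(a_0)_{dd}\,r'(0)=0$, and $r$ would vanish identically. Therefore $B_1\mathcal D=r(0)^\perp$.

\textbf{2. The mode $n=1$.} The function $y=\Gamma*(1_{Y>0}h_1)$ solves $L_1y=h_1$. By \eqref{green} and \eqref{solv}, $b_1-B_1y\in r(0)^\perp$. Using a fixed linear right inverse of $B_1:\mathcal D\to r(0)^\perp$, we correct $y$ to a solution $V_1$ with $B_1V_1=b_1$. It satisfies, for $n=1$ and uniformly in $0<\kappa\le\kappa_0$,
\begin{equation}\label{ode}
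\sup_Ye^{\kappa Y}\bigl(|V_n|+|\partial_YV_n|\bigr)\le C\Bigl(\sup_Ye^{\kappa Y}|h_n|+|b_n|\Bigr).
\end{equation}
Here $|\cdot|$ may be any $H^s$ norm in the parameters $(t,x')$.

\textbf{3. The other modes.} For $n>1$, the change of variable $Y\mapsto nY$ reduces the problem to step 2, with data $n^{-2}h_n(\cdot/n)$, $n^{-1}b_n$ and rate $\kappa/n$. So \eqref{ode} holds uniformly in $n$. Put $V_{-n}=\overline{V_n}$ and
\[
V_0=-(a_0)_{dd}^{-1}\int_Y^\infty(Y'-Y)\,h_0(Y')\,dY'.
\]
Then $L_fV_0=h_0$ and $B_fV_0=-\int_0^\infty h_0\,dY=b_0$. For small $\kappa$ the right side of \eqref{ode} decreases rapidly in $n$. Higher $Y$-derivatives of $V_n$ are given by the differential equation, at the cost of powers of $n$. Hence $V=\sum V_ne^{in\theta}\in S^*$.
\end{proof}

The functions $\nabla_f\Psi_n$ are mutually orthogonal. By scaling,
\begin{equation}\label{norms}
(\Psi_n,\Psi_n)=|n|^{-1},\qquad(\nabla_f\Psi_n,\nabla_f\Psi_n)=\nu|n|,\qquad|\nabla_f\Psi_n|\le C|n|,
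\end{equation}
with a constant $\nu>0$. Let $\Pi$ be the orthogonal projector onto the closed span of the $\nabla_f\Psi_n$. The conditions \eqref{solv} for $n\ne0$ will lead to the following equations, which are solved in Part \ref{p4}.

\begin{prop}[Amplitude equations]\label{amp}
Let $c_0\in\R$ and $X=\partial_t+\mathbf c\cdot\nabla_{x'}$, with $\mathbf c\in\R^{d-1}$. Let $h\in\nabla_f\cK$.

\textup{(a)} After decreasing $T>0$, the equation $Xp=c_0\Pi\partial_\theta Q(p,p)+h$ has a solution $p\in\nabla_f\cK$.

\textup{(b)} If $p_2\in\nabla_f\cK$, the equation $Xp=2c_0\Pi\partial_\theta Q(p_2,p)+h$ has a solution $p\in\nabla_f\cK$, with no change of $T$.
\end{prop}

\section{Construction of the profiles}

Consider formal power series $\ul U=\sum_{k\ge2}\eps^k\ul U_k$ and $U^*=\sum_{k\ge2}\eps^kU_k^*$. Let
\[
\mathcal Th=\sum_{j\ge0}\frac{(\eps Y)^j}{j!}\,\partial_d^jh\big|_{x_d=0}
\]
denote Taylor expansion at the boundary. We split the stress into
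\[
\ul\sigma=A(\nabla\ul U),\qquad\sigma^*=A(\mathcal T\nabla\ul U+\nabla_\eps U^*)-A(\mathcal T\nabla\ul U).
\]
Each monomial in $\sigma^*$ has a factor in $S^*$. The space $S^*$ is an algebra, and it is stable under multiplication by $Y$ and by traces of elements of $\ul S$. So the three series
\begin{gather*}
\ul\cE=\partial_t^2\ul U-\dv\ul\sigma,\qquad\cE^*=(\partial_t+\eps^{-1}\tau\partial_\theta)^2U^*-\dv_\eps\sigma^*,\\
\cE^b=-(\ul\sigma+\sigma^*)e_d\big|_{x_d=Y=0}-\eps^2G
\end{gather*}
have coefficients in $\ul S$, $S^*$ and $S^b$ respectively.

\begin{prop}\label{formal}
There are $T>0$ and profiles $U_k\in S$, $k\ge2$, for which $\ul\cE$, $\cE^*$ and $\cE^b$ vanish.
\end{prop}

\begin{proof}
\textbf{1. The inductive step.} Let $k\ge2$ and suppose that, modulo $\eps^{k+1}$,
\[
\ul\cE\equiv-\eps^k\ul f,\qquad\eps\,\cE^*\equiv-\eps^kf^*,\qquad\cE^b\equiv-\eps^kf^b .
\]
For $k=2$ this holds with $T=1$, $\ul U=U^*=0$, $\ul f=f^*=0$ and $f^b=G$. We shall remove these three terms by adding
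\[
\eps^k\ul V\ \text{ to }\ul U,\qquad\eps^kK+\eps^{k+1}V\ \text{ to }U^*,\qquad\text{with }\ul V\in\ul S,\ K\in\cK,\ V\in S^*.
\]
Each coefficient is changed at most twice, and $T$ will be decreased only when $k=2$. So this step proves the proposition.

Write $p=\nabla_fK$. For $k\ge3$ let $p_2=\nabla_fU_2^*\in\nabla_f\cK$, which was fixed at the step $k=2$. The series $\nabla\ul U$ is divisible by $\eps^2$, and $\nabla_\eps U^*$ is divisible by $\eps$. So modulo $\eps^{k+1}$ the addition changes $\ul\sigma$ by $\eps^ka_0\nabla\ul V$, and it changes $\sigma^*$ by $\eps^{k-1}a_0p+\eps^k(a_0\nabla_fV+H)$, where
\[
H=a_0\nabla_sK+Q_k,\qquad Q_2=Q(p,p),\qquad Q_k=2Q(p_2,p)\ \text{ for }k\ge3.
\]
Since $L_fK=0$ and $B_fK=0$, we must solve
\begin{align}
\partial_t^2\ul V-\dv(a_0\nabla\ul V)&=\ul f,\label{s1}\\
L_fV&=f^*-2\tau\partial_t\partial_\theta K+\dv_s(a_0p)+\dv_fH,\label{s2}\\
B_fV&=f^b+(a_0\nabla\ul V+H)e_d\big|_{x_d=Y=0}.\label{s3}
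\end{align}
Lemma \ref{fred} provides $V$ once $\ul V$ and $K$ are chosen so that the right sides of \eqref{s2}, \eqref{s3} satisfy \eqref{solv}.

\textbf{2. Choice of $\ul V$.} In the first condition of \eqref{solv} the two terms containing $H$ cancel, and $K$ has mean zero in $\theta$. The condition is therefore
\[
-(a_0\nabla\ul V)e_d\big|_{x_d=0}=\ul g:=f^b_0+\int_0^\infty f_0^*\,dY .
\]
Together with \eqref{s1}, this is problem \eqref{lin} with $a=a_0$, $F=e^{-x_d}\ul g\otimes e_d$ and $f=\ul f-\dv F$. Proposition \ref{linear} gives $\ul V\in\ul S$.

\textbf{3. Choice of $K=\sum\varphi_n\Psi_n$.} By \eqref{parts}, the second condition of \eqref{solv} is
\[
2\tau(\partial_t\partial_\theta K,\Psi_n)+(a_0\nabla_sK,\nabla_f\Psi_n)-(\dv_s(a_0p),\Psi_n)+(Q_k,\nabla_f\Psi_n)=\ell_n,
\]
where $\ell_n=(f^*,\Psi_n)+\langle f^b,\Psi_n\rangle$. By \eqref{norms}, the first term is $2i\tau\sgn(n)\partial_t\varphi_n$. As $a_0$ is symmetric, the next two terms add up to
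\[
\sum_{j<d}2i\operatorname{Im}(z_{n,j})\,\partial_j\varphi_n,\qquad z_{n,j}=\bigl(a_0(\Psi_n\otimes e_j),\nabla_f\Psi_n\bigr).
\]
For $n>0$, scaling gives $z_{n,j}=z_{1,j}$ and $z_{-n,j}=\overline{z_{1,j}}$. With $\mathbf c_j=\tau^{-1}\operatorname{Im}z_{1,j}$, the condition becomes
\begin{equation}\label{ampn}
X\varphi_n=\frac{i\sgn(n)}{2\tau}\bigl((Q_k,\nabla_f\Psi_n)-\ell_n\bigr),\qquad n\ne0.
\end{equation}
On the other hand, \eqref{norms} gives
\[
\Pi\partial_\theta Q_k=\sum_{n\ne0}\frac{in\,(Q_k,\nabla_f\Psi_n)}{\nu|n|}\,\nabla_f\Psi_n .
\]
Multiplying \eqref{ampn} by $\nabla_f\Psi_n$ and summing, we find that it is equivalent to
\[
Xp=\frac\nu{2\tau}\,\Pi\partial_\theta Q_k+h,\qquad h=-\frac i{2\tau}\sum_{n\ne0}\sgn(n)\,\ell_n\nabla_f\Psi_n .
\]
Here $h\in\nabla_f\cK$, because $\ell_{-n}=\overline{\ell_n}$ and $\ell_n$ decreases rapidly in $n$ in every $H^s$ norm. Proposition \ref{amp} gives $p$, and hence $K$. We use part (a) for $k=2$, which fixes $T$, and part (b) for $k\ge3$.
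\end{proof}

\section{Final steps}

\begin{proof}[Proof of the Main Theorem]
\textbf{1. Residuals.} Take $T$ and the profiles from Proposition \ref{formal}. After the substitution in \eqref{ansatz}, any element of $S$ is $\cO(1)$, as is its boundary trace, and all its $\eps\partial$-derivatives are uniformly bounded. In particular $\|(\eps\partial)^\alpha\nabla u_N^\eps\|_{L^\infty}\le C_\alpha\eps$.

For $h\in\ul S$ and $Y=x_d/\eps$, Taylor's formula writes $h$ as the first $N$ terms of $\mathcal Th$ plus $(\eps Y)^Nh_N(t,x)$, where $h_N$ is bounded with all its derivatives. Let $\ul u=\sum_{k\le N}\eps^k\ul U_k$, and insert this formula for each $\nabla\ul U_k$ in $A(\nabla u_N^\eps)-A(\nabla\ul u)$. Every monomial has a factor in $S^*$, which absorbs the powers of $Y$. So the terms containing a remainder are $\cO(\eps^N)$. For $j<N$, the coefficients $\ul\sigma_j$, $\sigma_j^*$ of $\eps^j$ in $\ul\sigma$, $\sigma^*$ involve only $U_2,\dots,U_N$. Therefore
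\[
A(\nabla u_N^\eps)=\sum_{j<N}\eps^j(\ul\sigma_j+\sigma_j^*)+\cO(\eps^N),
\]
both in the interior and on the boundary. Since $\ul\cE$, $\cE^*$ and $\cE^b$ vanish, it follows that
\begin{equation}\label{resid}
P(u_N^\eps)=\cO(\eps^{N-1}),\qquad B(u_N^\eps)-g=\cO(\eps^N).
\end{equation}

\textbf{2. The exact solution.} Fix $N_0>\frac d2+3$. Theorem \ref{stab}, with $u_a=u_{N_0}^\eps$ and $M=N_0-1$, gives $\eps_0$ and the solution $u^\eps\in H^\infty(\Omega_T)$. In particular $u^\eps=\cO(1)$ for $\eps\le\eps_0$.

Let $N'\ge N_0$. The same theorem with $u_a=u^\eps_{N'}$, together with uniqueness, shows that $u^\eps-u^\eps_{N'}=\cO(\eps^{N'-2})$ for $\eps$ below some $\eps_{N'}>0$. For $\eps_{N'}\le\eps\le\eps_0$ this bound holds with larger constants, because both functions are $\cO(1)$. By Sobolev's inequality in the variable $x/\eps$, passing from $L^2$ to $L^\infty$ costs a factor $\eps^{-d/2}$. Choose $N'\ge N+3+\frac d2$. Then $u^\eps-u^\eps_{N'}$ satisfies the bound in \eqref{mainest}. So does $u_{N'}^\eps-u_N^\eps$, by step 1.
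\end{proof}

\begin{rem}\label{same}
The expansion \eqref{mainest} determines the profiles. Indeed, if two families satisfy it, their first nonzero difference $U\in S$ tends uniformly to zero after the substitution. Fixing $x_d>0$ gives $\ul U=0$. If $\beta\cdot(t,x')\ne0$, take $x_d=\eps Y$ and let $\eps\to0$ along values with $\beta\cdot(t,x')/\eps\equiv\theta\pmod{2\pi}$. This gives $U^*=0$. Step 2 above applies to any profiles in $S$ satisfying \eqref{resid}, such as those of \cite[Theorem 12.5]{WW}. So those profiles coincide with ours.
\end{rem}

\part{Solution of the amplitude equation}\label{p4}

\section{The tame estimate}

\begin{proof}[Proof of Proposition \ref{amp}]
\textbf{1. Norms.} Let $Z=(\partial_{x'},\partial_\theta)$. From now on $(\cdot,\cdot)$ includes integration in $x'$, and $|p|_s^2=\sum_{|\gamma|\le s}(Z^\gamma p,Z^\gamma p)$. Let $p=\sum\varphi_n\nabla_f\Psi_n$ and $\varphi=\sum\varphi_ne^{in\theta}$. By \eqref{norms},
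\[
|p|_s^2=\nu\,\bigl\||\partial_\theta|^{1/2}\varphi\bigr\|_{H^s}^2,\qquad\sup_Y\|p\|_{H^s(x',\theta)}\le C\|\partial_\theta\varphi\|_{H^s}\le C|p|_{s+1}.
\]
Thus $\nabla_f\cK$ consists of the real causal $p=\Pi p$ for which every $|\partial_t^jp|_s$ is bounded in time. With $s_0=[d/2]+3$, Sobolev's inequality gives
\begin{equation}\label{inf}
\|p\|_{L^\infty}+\|Zp\|_{L^\infty}\le C|p|_{s_0}\qquad\text{if }p=\Pi p.
\end{equation}
Since $Q(b,\cdot)$ is symmetric, integration by parts in $\theta$ gives, for real $b$ and $z$,
\begin{equation}\label{sym}
2\bigl(Q(b,\partial_\theta z),z\bigr)=-\bigl(Q(\partial_\theta b,z),z\bigr).
\end{equation}

\textbf{2. Energy estimate.} Let $\Pi_l$ be $\Pi$ composed with the Fourier cutoff $|(\xi',n)|\le l$ in $(x',\theta)$. It is an orthogonal projector that commutes with $Z$ and preserves real functions. On its range all the norms $|\cdot|_s$ are equivalent. By \eqref{inf},
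\[
Xp^l=c_0\Pi_l\partial_\theta Q(p^l,p^l)+\Pi_lh,\qquad p^l=0\ \text{ for }t\le0,
\]
is an ordinary differential equation in that range.

Apply $Z^\gamma$, $|\gamma|\le s$, and take the scalar product with $Z^\gamma p^l$. The projector disappears, and the term $\mathbf c\cdot\nabla_{x'}$ contributes nothing. Expand $Z^\gamma\partial_\theta Q(p^l,p^l)=2Z^\gamma Q(p^l,\partial_\theta p^l)$ by Leibniz's rule. The top term $2Q(p^l,\partial_\theta Z^\gamma p^l)$ is handled by \eqref{sym}. The others have the form $Q(Z^{\gamma_1}Zp^l,Z^{\gamma_2}\partial_\theta p^l)$ with $|\gamma_1|+|\gamma_2|\le s-1$. By \eqref{moser}, used for each fixed $Y$, their $L^2$ norms are at most $C\|Zp^l\|_{L^\infty}|p^l|_s$. With \eqref{inf} we obtain
\begin{equation}\label{tame}
\frac d{dt}|p^l|_s^2\le C_s\bigl(1+|p^l|_{s_0}\bigr)|p^l|_s^2+|h|_s^2 .
\end{equation}
The case $s=s_0$ gives a time $T>0$, independent of $l$, up to which $p^l$ exists and $|p^l|_{s_0}\le1$. Gronwall's lemma then bounds every $|p^l|_s$ on the same interval, uniformly in $l$.

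\textbf{3. Convergence.} By these bounds, $p^l$ solves the equation in (a) up to an error of size $C/l$ in $|\cdot|_0$. For $l'\ge l$, the difference $z=p^l-p^{l'}$ therefore satisfies $Xz=c_0\Pi\partial_\theta Q(p^l+p^{l'},z)$ up to such an error. Since $\Pi z=z$, \eqref{sym} and Gronwall's lemma give $|z|_0\le C/l$. By interpolation, $p^l$ converges in every norm $|\cdot|_s$, uniformly for $t\le T$, to a causal solution $p=\Pi p$. Differentiating the equation in $t$ bounds each $|\partial_t^jp|_s$ in turn. So $p\in\nabla_f\cK$, which proves (a).

\textbf{4. The linear equation.} In (b) every $Z^\gamma p_2$ is bounded. Leibniz's rule and \eqref{sym} then give \eqref{tame} without the factor $1+|p^l|_{s_0}$. Steps 2 and 3 therefore apply on the whole given time interval.
\end{proof}

\end{document}
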